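\documentclass[preprint,1p,sort&compress]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lvec}{\ensuremath{\lambda^{\mathrm{vec}}}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\cand}[1]{\mathsf{#1}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\begin{frontmatter}

\title{A Short Proof of Strong Normalisation\\
for the Vectorial $\lambda$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Arrighi,
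  D\'iaz-Caro and Valiron that the vectorial $\lambda$-calculus is strongly
  normalising. Types are interpreted as sets of basis terms, with scalars
  ignored and sums read as unions. One integer weight controls the algebraic
  rewrite rules, and a gluing argument makes the universal quantifier
  distribute over unions. Adequacy is then a plain induction on typing
  derivations, which needs no syntactic lemma about the type system.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Linear combinations of terms and of types}

Calculi in which $\lambda$-terms can be added and scaled have come out of
linear logic~\cite{Vaux} and out of quantum computation~\cite{Lineal}.
Termination matters in such calculi for an algebraic reason. If $\ve y$ reduces
to $\ve b+\ve y$, then $\ve y+(-1)\cdot\ve y$ reduces both to $\ve 0$ and to
$\ve b$. To keep the laws of vector spaces as unrestricted rewrite rules, one
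has to exclude terms like~$\ve y$.

The vectorial $\lambda$-calculus \lvec\ of Arrighi, D\'iaz-Caro and
Valiron~\cite{ADV} does so with an extension of System~F whose types can
themselves be added and scaled. This paper is about their normalisation
theorem~\cite[Thm.~5.7]{ADV}:
\begin{quote}
  No well-typed term of \lvec\ has an infinite reduction sequence.
\end{quote}

\subsection{Our contribution: The proof}

We prove this statement in full (Theorem~\ref{thm:SN}): for open terms, over
any ring, with both sorts of type variables, and with all sixteen rewrite rules
allowed in every context, modulo associativity and commutativity of~$+$. There
are three ingredients.
\begin{itemize}
  \item An integer weight shows that linear combinations preserve strong
    normalisation (Lemma~\ref{lem:weight}). The same weight deals with the
    distributivity of application (Lemma~\ref{lem:app}). Neither lemma mentions
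    types.
  \item Candidates contain only basis terms, so a sum of types can be
    interpreted by an ordinary union.
  \item Type variables denote families of candidates indexed by the maps
    $\N\to\N$. Finitely many valuations can then be glued into one, which
    justifies introducing a quantifier in every summand of a type at once
    (Lemma~\ref{lem:glue}).
\end{itemize}
We assume no result of~\cite{ADV}, and not even the normalisation of System~F.

\subsection{Directly related works}

The proof in~\cite{ADV}, which extends the preliminary version~\cite{DCM}, uses
reducibility candidates~\cite[Ch.~14]{GLT}, as ours does. There the sum of
candidates is a closure under four conditions, and types are interpreted
through a canonical decomposition. Valuations have a positive and a negative
part, and each summand of a type receives a valuation of its own. The case of
application rebuilds typing derivations, using generation lemmas that keep
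track of their sizes. None of these devices is needed here.\footnote{We thereby
also avoid a step that we could not verify. The $\beta$-case of rule $\to_E$
in~\cite[App.~B.2]{ADV} ends with the inclusion
$\den{\mathbb W_k}_{\rho,\rho'}\subseteq\den{\mathbb W_k}_{\rho,\rho_k}$. For
the $\rho'$ chosen there, the monotonicity lemma that is invoked appears to
give the opposite inclusion.}

We know of no independent proof of the theorem. Noriega and
D\'iaz-Caro~\cite{Revisited} deduce the normalisation of their revised calculus
from it. The other neighbouring results concern systems without sums of
types~\cite{Scalar}, without scalars~\cite{Additive}, or with explicit type
abstraction restricted to unit types~\cite{BDJ}.

Our ingredients have the following origins. The weight is a variant of the
algebraic measure of~\cite[App.~B.1]{ADV}, a technique that goes back
to~\cite{Lineal}; we fold the reductions of the summands into the same number.
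Describing a type by its values is usual in realisability, and is done for a
simply typed linear-algebraic calculus in~\cite{Sphere}. The connection between
values and unions of candidates is studied by Riba~\cite{Riba}. Indexing an
interpretation by maps between sets is in the spirit of Kripke logical
relations~\cite{JT}. Finally, gluing models is the classical way to prove the
disjunction property of intuitionistic logic~\cite{Smorynski}, and
Lemma~\ref{lem:glue} is an analogue of the uniformity rule of that
logic~\cite{LS}. What we add is the use of gluing inside a reducibility model,
and the short proof that results.

\subsection{Plan of the paper}

Sections~\ref{sec:terms} and~\ref{sec:types} recall the calculus.
Section~\ref{sec:SN} proves the theorem, with one routine induction left
to~\ref{app:SN}. Section~\ref{sec:sr} contains two side remarks on subject
reduction, on which the proof does not depend.

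\section{The terms}\label{sec:terms}

Fix a ring of scalars $\alpha,\beta,\dots$. Figure~\ref{fig:terms} gives the
terms and rewrite rules of~\cite{ADV}. We identify terms up to renaming of
bound variables and up to associativity and commutativity (AC) of~$+$. A rule
may be applied at any position, including under~$\lambda$. We write $\Var$ for
the set of term variables and $\SN$ for the set of strongly normalising terms,
open or closed.

\begin{figure}[t]
\[
  \ve r,\ve s,\ve t,\ve u ::= \ve b \mid (\ve t)\,\ve r \mid \ve 0
     \mid \alpha\cdot\ve t \mid \ve t+\ve r
  \qquad\qquad
  \ve b ::= x \mid \lambda x.\ve t\quad\text{(basis terms)}
\]
{\small
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
  \textit{Group E} & \textit{Group F} & \textit{Group A}\\
  0\cdot\ve t\to\ve 0
    & \alpha\cdot\ve t+\beta\cdot\ve t\to(\alpha+\beta)\cdot\ve t
    & (\ve t+\ve r)\,\ve u\to(\ve t)\,\ve u+(\ve r)\,\ve u\\
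  1\cdot\ve t\to\ve t
    & \alpha\cdot\ve t+\ve t\to(\alpha+1)\cdot\ve t
    & (\ve t)\,(\ve r+\ve u)\to(\ve t)\,\ve r+(\ve t)\,\ve u\\
  \alpha\cdot\ve 0\to\ve 0
    & \ve t+\ve t\to(1+1)\cdot\ve t
    & (\alpha\cdot\ve t)\,\ve r\to\alpha\cdot(\ve t)\,\ve r\\
  \alpha\cdot(\beta\cdot\ve t)\to(\alpha\beta)\cdot\ve t
    & \ve t+\ve 0\to\ve t
    & (\ve t)\,(\alpha\cdot\ve r)\to\alpha\cdot(\ve t)\,\ve r\\
  \alpha\cdot(\ve t+\ve r)\to\alpha\cdot\ve t+\alpha\cdot\ve r
    & \textit{Group B}
    & (\ve 0)\,\ve t\to\ve 0\\
    & (\lambda x.\ve t)\,\ve b\to\ve t[\ve b/x]
    & (\ve t)\,\ve 0\to\ve 0
\end{array}
\]}
\caption{Terms and rewrite rules.}
\label{fig:terms}
\end{figure}

Call a term \emph{simple} if it is a basis term or an application. Every term
is built from simple terms using $\ve 0$, scalar multiplication and sum. We
call these simple terms its \emph{components}. Thus a simple term is its own
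only component, $\ve 0$ has none, $\alpha\cdot\ve t$ has those of $\ve t$ (even
if $\alpha=0$), and $\ve t+\ve r$ has those of $\ve t$ and those of $\ve r$.

Three facts can be read off the rules.
\begin{description}
  \item[(T1)] A term has finitely many one-step reducts, since AC-classes are
    finite. By K\"onig's lemma, each $\ve t\in\SN$ therefore has a longest
    reduction sequence, whose length we write $\ell(\ve t)$. A subterm $\ve u$
    of such a $\ve t$ is in $\SN$, and $\ell(\ve u)\le\ell(\ve t)$.
  \item[(T2)] If $\ve t\to\ve t'$ then $\ve t[\ve b/x]\to\ve t'[\ve b/x]$,
    since this substitution sends basis terms to basis terms.
  \item[(T3)] A step $\ve t\to\ve t'$ either replaces one occurrence of a
    component by one of its one-step reducts, or applies a rule of Group E or F
    outside all components. In the second case every component of $\ve t'$ is a
    component of $\ve t$.
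\end{description}
For (T3), note that the redexes of Groups A and B are applications, so each of
them is a component or lies inside one.

\section{The type system}\label{sec:types}

Figure~\ref{fig:types} gives the type system of~\cite{ADV}. There are unit type
variables $\mathcal X$ and general type variables $\mathbb X$, and $X$ stands
for a variable of either sort. In a substitution $T[A/X]$, the type $A$ must be
a unit type if $X$ is a unit variable. We abbreviate
$T[A_1/X_1]\cdots[A_k/X_k]$ to $T[\vec A/\vec X]$, and
$\forall X_1\dots\forall X_k$ to $\forall\vec X$, where $k\ge0$. A context
$\Gamma$ assigns unit types to finitely many term variables. The relation
$\equiv$ is the congruence generated by the six equations of the figure. The
grammar has no empty sum, so $n,m\ge1$ in the rules.

\begin{figure}[t]
\[
\begin{array}{l@{\qquad}r@{\;::=\;}l}
  \text{Types} & T,R,A & U\mid\alpha\cdot T\mid T+R\mid\mathbb X\\
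  \text{Unit types} & U,V & \mathcal X\mid U\to T\mid\forall X.U
\end{array}
\]
\[
\begin{array}{r@{\;\equiv\;}l@{\qquad\quad}r@{\;\equiv\;}l}
  1\cdot T & T & \alpha\cdot T+\beta\cdot T & (\alpha+\beta)\cdot T\\
  \alpha\cdot(\beta\cdot T) & (\alpha\beta)\cdot T & T+R & R+T\\
  \alpha\cdot T+\alpha\cdot R & \alpha\cdot(T+R) & T+(R+A) & (T+R)+A
\end{array}
\]
\begin{gather*}
  \frac{}{\Gamma,x:U\vdash x:U}\,ax
  \qquad
  \frac{\Gamma\vdash\ve t:T}{\Gamma\vdash\ve 0:0\cdot T}\,0_I
  \qquad
  \frac{\Gamma,x:U\vdash\ve t:T}{\Gamma\vdash\lambda x.\ve t:U\to T}\,{\to_I}
  \\[1.5ex]
  \frac{\Gamma\vdash\ve t:\sum_{i=1}^n\alpha_i\cdot\forall\vec X.(U\to T_i)
        \qquad
        \Gamma\vdash\ve r:\sum_{j=1}^m\beta_j\cdot U[\vec A_j/\vec X]}
       {\Gamma\vdash(\ve t)\,\ve r:
        \sum_{i=1}^n\sum_{j=1}^m(\alpha_i\beta_j)\cdot T_i[\vec A_j/\vec X]}
  \,{\to_E}
  \\[1.5ex]
  \frac{\Gamma\vdash\ve t:\sum_{i=1}^n\alpha_i\cdot U_i\quad X\notin\FV(\Gamma)}
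       {\Gamma\vdash\ve t:\sum_{i=1}^n\alpha_i\cdot\forall X.U_i}\,\forall_I
  \qquad
  \frac{\Gamma\vdash\ve t:\sum_{i=1}^n\alpha_i\cdot\forall X.U_i}
       {\Gamma\vdash\ve t:\sum_{i=1}^n\alpha_i\cdot U_i[A/X]}\,\forall_E
  \\[1.5ex]
  \frac{\Gamma\vdash\ve t:T}{\Gamma\vdash\alpha\cdot\ve t:\alpha\cdot T}\,\alpha_I
  \qquad
  \frac{\Gamma\vdash\ve t:T\quad\Gamma\vdash\ve r:R}
       {\Gamma\vdash\ve t+\ve r:T+R}\,{+_I}
  \qquad
  \frac{\Gamma\vdash\ve t:T\quad T\equiv R}{\Gamma\vdash\ve t:R}\,{\equiv}
\end{gather*}
\caption{Types, their equivalence, and the typing rules.}
\label{fig:types}
\end{figure}

\section{Strong normalisation}\label{sec:SN}

We first dispose of the rewrite rules, without reference to types. We then
interpret the types and check the typing rules one by one.

\subsection{Linear combinations}

\begin{lemma}[Weight]\label{lem:weight}
  A term whose components are all in $\SN$ is in $\SN$. Moreover, there is a
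  map $w$ from $\SN$ to the positive integers which strictly decreases at each
  reduction step and satisfies
  \begin{equation}\label{eq:w}
    w(\ve 0)=1,\qquad
    w(\alpha\cdot\ve t)=2w(\ve t),\qquad
    w(\ve t+\ve r)=w(\ve t)+w(\ve r)+1.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $L\supseteq\SN$ be the set of terms whose components are all in $\SN$. By
  (T3) it is closed under reduction. Define $w$ on $L$ by the
  equations~\eqref{eq:w}, which respect AC, together with
  \[
    w(\ve p)=1+\max\{w(\ve u)\mid\ve p\to\ve u\}
    \qquad\text{for simple }\ve p\in\SN,
  \]
  where $\max\emptyset=0$. This is a recursion on $\ell(\ve p)$: by (T1) there
  are finitely many $\ve u$, and each of their components $\ve q$ has
  $\ell(\ve q)\le\ell(\ve u)<\ell(\ve p)$.

  Reducing a component lowers its weight by definition. A rule of Group E or F,
  applied outside the components, lowers the weight of its redex. Indeed, with
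  $a=w(\ve t)\ge1$ and $c=w(\ve r)$, the weights before and after are
  \[
  \begin{array}{l@{\quad}l@{\qquad\quad}l@{\quad}l}
    0\cdot\ve t: & 2a>1
      & \alpha\cdot\ve t+\beta\cdot\ve t: & 4a+1>2a\\
    1\cdot\ve t: & 2a>a
      & \alpha\cdot\ve t+\ve t: & 3a+1>2a\\
    \alpha\cdot\ve 0: & 2>1
      & \ve t+\ve t: & 2a+1>2a\\
    \alpha\cdot(\beta\cdot\ve t): & 4a>2a
      & \ve t+\ve 0: & a+2>a\\
    \alpha\cdot(\ve t+\ve r): & 2a+2c+2>2a+2c+1.
  \end{array}
  \]
  The right-hand sides of~\eqref{eq:w} are strictly increasing in $w(\ve t)$
  and $w(\ve r)$, so by (T3) every step from a term of $L$ lowers its weight.
  Hence $L=\SN$.
\end{proof}

\subsection{Candidates}

\begin{definition}
  A \emph{candidate} is a set of strongly normalising basis terms which
  contains $\Var$ and is closed under reduction. A term $\ve t$ \emph{realises}
  a candidate $\cand A$, written $\ve t\Vdash\cand A$, if $\ve t\in\SN$ and,
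  whenever $\ve t\to^*\ve t'$, each component of $\ve t'$ that is a basis term
  belongs to $\cand A$. For candidates $\cand A$ and $\cand B$, let
  \[
    \cand A\to\cand B=\Var\cup
    \{\lambda x.\ve s\mid\ve s[\ve b/x]\Vdash\cand B
      \text{ for all }\ve b\in\cand A\}.
  \]
\end{definition}

The set $\Var$ is a candidate, and so are the union and the intersection of any
non-empty family of candidates.

\begin{lemma}[Realisers]\label{lem:real}
  Let $\cand A$ and $\cand B$ be candidates.
  \begin{enumerate}
    \item\label{r:mono} If $\ve t\Vdash\cand A$ and $\cand A\subseteq\cand B$,
      then $\ve t\Vdash\cand B$. A term realising each member of a non-empty
      family of candidates realises their intersection.
    \item\label{r:red} If $\ve t\Vdash\cand A$ and $\ve t\to\ve t'$, then
      $\ve t'\Vdash\cand A$. An application realises $\cand A$ if all its
      one-step reducts do.
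    \item\label{r:basis} A basis term realises $\cand A$ if and only if it
      belongs to $\cand A$.
    \item\label{r:lin} A term realises $\cand A$ if and only if all its
      components do.
    \item\label{r:arrow} $\cand A\to\cand B$ is a candidate.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Items (1)--(3) are immediate from the definition, as a simple term is its own
  only component.

  (4) Let $\ve t\Vdash\cand A$ and let $\ve p$ be a component of $\ve t$. Then
  $\ve p\in\SN$. A reduction $\ve p\to^*\ve u$ can be carried out inside
  $\ve t$, and the components of $\ve u$ are among those of the result. So
  $\ve p\Vdash\cand A$. Conversely, suppose that all components of $\ve t$
  realise $\cand A$. Then $\ve t\in\SN$ by Lemma~\ref{lem:weight}. By (T3),
  item~(2) and the direction just proved, the supposition passes from $\ve t$
  to its reducts. By item~(3), the basis components of these reducts are in
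  $\cand A$.

  (5) Let $\lambda x.\ve s\in\cand A\to\cand B$. Taking $\ve b=x$ gives
  $\ve s\in\SN$, so $\lambda x.\ve s\in\SN$. If $\ve s\to\ve s'$, then
  $\lambda x.\ve s'\in\cand A\to\cand B$ by (T2) and item~(2).
\end{proof}

\begin{lemma}[Applications]\label{lem:app}
  If $\ve t\Vdash\cand A\to\cand B$ and $\ve r\Vdash\cand A$, then
  $(\ve t)\,\ve r\Vdash\cand B$.
\end{lemma}

\begin{proof}
  By induction on $w(\ve t)+w(\ve r)$. By Lemma~\ref{lem:real}(\ref{r:red}) it
  suffices to show that each one-step reduct of $(\ve t)\,\ve r$ realises
  $\cand B$.
  \begin{itemize}
    \item A step inside $\ve t$ or $\ve r$ preserves the hypotheses and lowers
      the weight, so the induction hypothesis applies.
    \item A rule of Group A at the root gives $\ve 0$, or a linear combination
      of applications $(\ve t')\,\ve r$ or $(\ve t)\,\ve r'$. Here $\ve t$ is
      $\alpha\cdot\ve t'$ or $\ve t'+\ve t''$, and likewise for $\ve r$. By
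      Lemma~\ref{lem:real}(\ref{r:lin}), $\ve t'$ and $\ve r'$ satisfy the
      hypotheses on $\ve t$ and $\ve r$, and by~\eqref{eq:w} they weigh less.
      So these applications realise $\cand B$, and by
      Lemma~\ref{lem:real}(\ref{r:lin}) the reduct does too.
    \item If the rule of Group B applies at the root, then
      $\ve t=\lambda x.\ve s$ and $\ve r$ is a basis term. By
      Lemma~\ref{lem:real}(\ref{r:basis}), $\ve t\in\cand A\to\cand B$ and
      $\ve r\in\cand A$. Hence $\ve s[\ve r/x]\Vdash\cand B$.\qedhere
  \end{itemize}
\end{proof}

\subsection{Interpretation of types}

\subsubsection{Intuitions}

We want to read $+$ as union and $\forall$ as intersection. The only obstacle
is rule~$\forall_I$. Its premise puts a basis term, for each value of $X$, in
some summand $U_i$. Its conclusion asks for one $i$ that works for all values
of $X$. If $X$ simply ranges over candidates, this exchange of quantifiers is
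invalid.

\begin{example}
  Let $\ve i=\lambda x.x$, and let $\cand C$ consist of the basis terms
  $\ve b\in\SN$ for which $\ve b\to^*\ve i$ fails. A candidate $\cand A$ either
  contains $\ve i$ or is included in $\cand C$. So
  $\ve i\in\cand A\cup(\cand A\to\cand C)$ for every $\cand A$. Yet
  $\ve i\notin\cand A$ for $\cand A=\Var$, and $\ve i\notin\cand A\to\cand C$
  for $\cand A=\Var\cup\{\ve i\}$.
\end{example}

The exchange becomes valid if $n$ counterexamples, one for each $U_i$, can be
merged into a single value of $X$. We make room for this by indexing candidates
with maps $\N\to\N$, and using the fact that $\N$ splits into $n$ copies of
itself.

\subsubsection{Formalisation}

Let $M$ be the set of all maps $\N\to\N$. From now on a \emph{family} $\Phi$ is
an arbitrary map from $M$ to candidates. A \emph{valuation} $\rho$ assigns a
family to every type variable, of either sort. For $f\in M$, put
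\[
  \Phi^f(g)=\Phi(f\circ g)\qquad\text{and}\qquad\rho^f(X)=\rho(X)^f,
\]
so that $\rho^{\id}=\rho$ and $(\rho^f)^g=\rho^{f\circ g}$. We write
$\rho[X\mapsto\Phi]$ for $\rho$ with its value at $X$ changed to $\Phi$. The
candidate $\den T_\rho$ is defined by recursion on $T$, with $f$ ranging over
$M$ and $\Phi$ over all families:
\begin{align*}
  \den X_\rho&=\textstyle\bigcap_f\rho(X)(f),
    &\den{\alpha\cdot T}_\rho&=\den T_\rho,\\
  \den{U\to T}_\rho&=\textstyle\bigcap_f
      \bigl(\den U_{\rho^f}\to\den T_{\rho^f}\bigr),
    &\den{T+R}_\rho&=\den T_\rho\cup\den R_\rho,\\
  \den{\forall X.U}_\rho&=\textstyle\bigcap_{f,\Phi}
      \den U_{\rho^f[X\mapsto\Phi]}.
\end{align*}
The next lemma collects the expected properties. Its proof is
in~\ref{app:SN}.

\begin{lemma}[Valuations]\label{lem:val}\leavevmode
  \begin{enumerate}
    \item\label{v:free} $\den T_\rho$ depends only on the values of $\rho$ on
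      $\FV(T)$.
    \item\label{v:equiv} If $T\equiv R$, then $\den T_\rho=\den R_\rho$.
    \item\label{v:mono} $\den T_\rho\subseteq\den T_{\rho^g}$ for all $g\in M$.
    \item\label{v:inst} $\den{\forall\vec X.U}_\rho\subseteq
      \den{U[\vec A/\vec X]}_\rho$.
  \end{enumerate}
\end{lemma}

\begin{lemma}[Gluing]\label{lem:glue}
  For all unit types $U_1,\dots,U_n$ and every valuation $\rho$,
  \[
    \bigcap_{f,\Phi}\ \bigcup_{i=1}^n\den{U_i}_{\rho^f[X\mapsto\Phi]}
    \ \subseteq\ \bigcup_{i=1}^n\den{\forall X.U_i}_\rho.
  \]
\end{lemma}

\begin{proof}
  Suppose that $\ve b$ is not in the right-hand side. For each $i$, choose
  $f_i$ and $\Phi_i$ such that
  $\ve b\notin\den{U_i}_{\rho^{f_i}[X\mapsto\Phi_i]}$. Let $g_i(k)=nk+i-1$. The
  maps $g_1,\dots,g_n$ are injective and their images partition $\N$. In
  particular a composite $g_i\circ h$ determines both $i$ and $h$. We can
  therefore define a map $f$ and a family $\Phi$ by
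  \[
    f\circ g_i=f_i,\qquad\Phi(g_i\circ h)=\Phi_i(h)
    \qquad(1\le i\le n,\ h\in M),
  \]
  with $\Phi$ equal to $\Var$ on all other maps. The valuation
  $\tau=\rho^f[X\mapsto\Phi]$ satisfies
  $\tau^{g_i}=\rho^{f_i}[X\mapsto\Phi_i]$. By
  Lemma~\ref{lem:val}(\ref{v:mono}), $\ve b\notin\den{U_i}_\tau$ for every $i$.
  So $\ve b$ is not in the left-hand side.
\end{proof}

\subsection{Adequacy}

Let $\sigma$ map the variables declared in $\Gamma$ to basis terms, and write
$\ve t\sigma$ for the simultaneous, capture-avoiding substitution. We write
$\sigma\in\den\Gamma_\rho$ if $\sigma(x)\in\den U_\rho$ for every $x:U$ in
$\Gamma$.

\begin{lemma}[Adequacy]\label{lem:adequacy}
  If $\Gamma\vdash\ve t:T$, then $\ve t\sigma\Vdash\den T_\rho$ for every
  valuation $\rho$ and every $\sigma\in\den\Gamma_\rho$.
\end{lemma}

\begin{proof}
  By induction on the derivation, with the notation of Figure~\ref{fig:types}.
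  We use Lemma~\ref{lem:real}(\ref{r:mono}) without mention.
  \begin{description}
    \item[Rule $ax$.] Apply Lemma~\ref{lem:real}(\ref{r:basis}).

    \item[Rules $0_I$, $\alpha_I$, $+_I$.] Apply the induction hypothesis and
      Lemma~\ref{lem:real}(\ref{r:lin}).

    \item[Rule $\equiv$.] Apply the induction hypothesis and
      Lemma~\ref{lem:val}(\ref{v:equiv}).

    \item[Rule $\forall_E$.] Apply the induction hypothesis, and
      Lemma~\ref{lem:val}(\ref{v:inst}) in each summand.

    \item[Rule $\forall_I$.] Since $X\notin\FV(\Gamma)$,
      Lemma~\ref{lem:val}(\ref{v:free},\,\ref{v:mono}) gives
      $\sigma\in\den\Gamma_{\rho^f[X\mapsto\Phi]}$ for all $f$ and $\Phi$. By
      the induction hypothesis, $\ve t\sigma$ realises the left-hand side of
      Lemma~\ref{lem:glue}. Hence it realises the right-hand side, which is
      $\den{\sum_i\alpha_i\cdot\forall X.U_i}_\rho$.

    \item[Rule $\to_I$.] Write $(\lambda x.\ve t)\sigma=\lambda y.\ve s$ with
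      $y$ fresh. Let $f\in M$ and $\ve b\in\den U_{\rho^f}$, and let $\sigma'$
      extend $\sigma$ by $x\mapsto\ve b$. By
      Lemma~\ref{lem:val}(\ref{v:mono}),
      $\sigma'\in\den{\Gamma,x:U}_{\rho^f}$. The induction hypothesis gives
      $\ve s[\ve b/y]=\ve t\sigma'\Vdash\den T_{\rho^f}$. Thus
      $\lambda y.\ve s\in\den{U\to T}_\rho$, and
      Lemma~\ref{lem:real}(\ref{r:basis}) applies.

    \item[Rule $\to_E$.] Let $\cand F$, $\cand A$ and $\cand B$ be the
      interpretations under $\rho$ of the types of $\ve t$, $\ve r$ and
      $(\ve t)\,\ve r$. By the induction hypothesis and Lemma~\ref{lem:app}, it
      suffices to show $\cand F\subseteq\cand A\to\cand B$. Variables belong to
      both sides, so let $\lambda x.\ve s\in\cand F$ and $\ve b\in\cand A$. As
      $\cand F$ and $\cand A$ are unions, there are $i$ and $j$ with
      \[
        \lambda x.\ve s\in\den{\forall\vec X.(U\to T_i)}_\rho
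        \qquad\text{and}\qquad
        \ve b\in\den{U[\vec A_j/\vec X]}_\rho.
      \]
      Lemma~\ref{lem:val}(\ref{v:inst}), followed by the clause for arrows with
      $f=\id$, gives
      $\lambda x.\ve s\in\den{U[\vec A_j/\vec X]}_\rho\to
      \den{T_i[\vec A_j/\vec X]}_\rho$. So $\ve s[\ve b/x]$ realises
      $\den{T_i[\vec A_j/\vec X]}_\rho$, which is included in
      $\cand B$.\qedhere
  \end{description}
\end{proof}

\begin{theorem}[Strong normalisation]\label{thm:SN}
  If $\Gamma\vdash\ve t:T$ is derivable, then $\ve t\in\SN$.
\end{theorem}

\begin{proof}
  Take any valuation $\rho$. Every candidate contains $\Var$, so the identity
  substitution is in $\den\Gamma_\rho$. Lemma~\ref{lem:adequacy} gives
  $\ve t\Vdash\den T_\rho$, and in particular $\ve t\in\SN$.
\end{proof}

\section{Remarks on subject reduction}\label{sec:sr}

\subsection{Reducts need not be typable}

The proof above never assigns a type to a reduct. In general it could not do so
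in the same context.

\begin{example}\label{ex:sr}
  Let $\mathcal X$ and $\mathcal Y$ be distinct unit variables, and let
  \[
    \Gamma=\ x:\mathcal X,\quad y:\mathcal Y,\quad
    v:\bigl(\mathcal X\to(\mathcal X+0\cdot\mathcal Y)\bigr)\to\mathcal X.
  \]
  Then $\Gamma\vdash(v)\,\lambda z.(x+\ve 0):\mathcal X$. One step of Group F
  leads to $(v)\,\lambda z.x$, which has no type in $\Gamma$
  (see~\ref{app:sr}).
\end{example}

The weak subject reduction theorem~\cite[Thm.~4.1]{ADV} asserts that a step of
Group~F preserves typability in the same context. The example shows that this
clause cannot cover steps taken inside the argument of an application. We
neither use nor reprove that theorem.

\subsection{The revised calculus}

To obtain subject reduction, Noriega and D\'iaz-Caro~\cite{Revisited} remove
the term $\ve 0$ with its rules, and replace $\alpha_I$ by
\[
  \frac{\Gamma\vdash\ve t:T_i\quad(1\le i\le n)}
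       {\Gamma\vdash(\sum_i\alpha_i)\cdot\ve t:\sum_i\alpha_i\cdot T_i}
  \qquad\text{and}\qquad
  \frac{\Gamma\vdash1\cdot\ve t:T}{\Gamma\vdash\ve t:T}.
\]
The terms $\ve t$ and $\alpha\cdot\ve t$ have the same components, so
Lemma~\ref{lem:real}(\ref{r:mono},\,\ref{r:lin}) extends
Lemma~\ref{lem:adequacy} to both rules. Our proof therefore covers that
calculus as well.

\begin{thebibliography}{99}

\bibitem{Scalar}
P.~Arrighi, A.~D\'iaz-Caro.
A System F accounting for scalars.
\emph{Logical Methods in Computer Science} 8(1:11), 2012.

\bibitem{DCM}
P.~Arrighi, A.~D\'iaz-Caro, B.~Valiron.
A type system for the vectorial aspect of the linear-algebraic
lambda-calculus. In \emph{DCM 2011}. arXiv:1012.4032.

\bibitem{ADV}
P.~Arrighi, A.~D\'iaz-Caro, B.~Valiron.
The vectorial $\lambda$-calculus.
\emph{Information and Computation} 254, 2017. arXiv:1308.1138.

\bibitem{Lineal}
P.~Arrighi, G.~Dowek.
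Lineal: A linear-algebraic $\lambda$-calculus.
\emph{Logical Methods in Computer Science} 13(1:8), 2017.

\bibitem{BDJ}
P.~Buiras, A.~D\'iaz-Caro, M.~Jaskelioff.
Confluence via strong normalisation in an algebraic $\lambda$-calculus with
rewriting. In \emph{LSFA 2011}. arXiv:1102.0749.

\bibitem{Sphere}
A.~D\'iaz-Caro, M.~Guillermo, A.~Miquel, B.~Valiron.
Realizability in the unitary sphere. In \emph{LICS 2019}. arXiv:1904.08785.

\bibitem{Additive}
A.~D\'iaz-Caro, B.~Petit.
Linearity in the non-deterministic call-by-value setting.
In \emph{WoLLIC 2012}. arXiv:1011.3542.

\bibitem{GLT}
J.-Y.~Girard, Y.~Lafont, P.~Taylor.
\emph{Proofs and Types}. Cambridge University Press, 1989.

\bibitem{JT}
A.~Jung, J.~Tiuryn.
A new characterization of lambda definability. In \emph{TLCA 1993}.

\bibitem{LS}
J.~Lambek, P.~J.~Scott.
New proofs of some intuitionistic principles.
\emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}
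29, 493--504, 1983.

\bibitem{Revisited}
F.~Noriega, A.~D\'iaz-Caro.
The vectorial lambda calculus revisited. arXiv:2007.03648, 2020.

\bibitem{Riba}
C.~Riba.
On the stability by union of reducibility candidates. In \emph{FoSSaCS 2007}.

\bibitem{Smorynski}
C.~Smory\'nski.
Applications of Kripke models. In A.~S.~Troelstra (ed.),
\emph{Metamathematical Investigation of Intuitionistic Arithmetic and
Analysis}, Lecture Notes in Mathematics 344, Springer, 1973.

\bibitem{Vaux}
L.~Vaux.
The algebraic lambda calculus.
\emph{Mathematical Structures in Computer Science} 19(5), 2009.

\end{thebibliography}

\appendix

\section{Detailed proof of Lemma~\ref{lem:val}}\label{app:SN}

\begin{proof}
  (1) By induction on $T$, for all valuations at once. If $\rho$ and $\tau$
  agree on a set of variables, then so do $\rho^f$ and $\tau^f$, and their
  updates by $X\mapsto\Phi$ agree on $X$ as well.

  (2) Having the same interpretation under all valuations is a congruence on
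  types. It contains the six equations of Figure~\ref{fig:types}, because
  scalars are ignored and union is associative, commutative and idempotent.

  (3) If $T$ is a variable, an arrow or a quantified type, then $\den T_\rho$
  is an intersection indexed by $f\in M$, and $\den T_{\rho^g}$ is the same
  intersection restricted to the indices of the form $g\circ f$. Sums and
  scalar multiples follow by induction.

  (4) Fix $X$ and $A$. For any valuation $\rho$, let
  $\rho_A=\rho[X\mapsto\Phi]$, where $\Phi(f)=\den A_{\rho^f}$. We first show,
  by induction on $T$ and for all $\rho$, that
  \begin{equation}\label{eq:subst}
    \den{T[A/X]}_\rho=\den T_{\rho_A}.
  \end{equation}
  Observe that $(\rho^f)_A=(\rho_A)^f$.
  \begin{itemize}
    \item For $T=X$, the right-hand side is $\bigcap_f\den A_{\rho^f}$. This
      equals $\den A_\rho$, by item~(3) and because $\rho^{\id}=\rho$. Other
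      variables, sums and scalar multiples are immediate.
    \item For $T=U\to R$, apply the induction hypothesis to $U$ and $R$ at each
      $\rho^f$, and use the observation.
    \item For $T=\forall Y.U$, choose $Y\notin\FV(A)\cup\{X\}$. Item~(1) and
      the observation give
      $(\rho^f[Y\mapsto\Psi])_A=(\rho_A)^f[Y\mapsto\Psi]$. Apply the induction
      hypothesis to $U$ at each $\rho^f[Y\mapsto\Psi]$, and intersect over $f$
      and $\Psi$.
  \end{itemize}
  Using~\eqref{eq:subst} once for each variable of $\vec X$, we obtain
  $\den{U[\vec A/\vec X]}_\rho=\den U_\tau$ for a valuation $\tau$ that agrees
  with $\rho$ outside $\vec X$. Taking $f=\id$ and $\Phi=\tau(X_k)$ at each
  quantifier $\forall X_k$ shows that
  $\den{\forall\vec X.U}_\rho\subseteq\den U_\tau$.
\end{proof}

\section{Details of Example~\ref{ex:sr}}\label{app:sr}

We show that $(v)\,\lambda z.x$ has no type in $\Gamma$. To each type $T$ we
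attach two sets $e(T)$ and $d(T)$, made of type variables and a mark $\bullet$.
For a variable $Z$ and for an arrow, let
\[
  e(Z)=\{Z\},\qquad e(U\to T)=e(T),\qquad
  d(Z)=\{\bullet\},\qquad d(U\to T)=e(U).
\]
For $c\in\{e,d\}$, let $c(\alpha\cdot T)=c(T)$ and $c(T+R)=c(T)\cup c(R)$, and
let $c(\forall Z.U)$ be $c(U)$ with $Z$ replaced by $\bullet$.

Both sets are invariant under $\equiv$. By induction on $T$, if $c(T)$ contains
neither $\bullet$ nor $Z$, then $c(T[A/Z])=c(T)$. Hence the rules $\equiv$,
$\forall_I$ and $\forall_E$ leave $c$ unchanged whenever its value on the type
of the premise consists of variables free in the context. It follows that every
type of $x$ in an extension of $\Gamma$ has $e=\{\mathcal X\}$, and so does
every type of $\lambda z.x$ in $\Gamma$. Likewise, every type of $v$ in
$\Gamma$ has $d=\{\mathcal X,\mathcal Y\}$.

A typing of $(v)\,\lambda z.x$ in $\Gamma$ would require an instance of $\to_E$
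with premises
\[
  \Gamma\vdash v:\textstyle\sum_i\alpha_i\cdot\forall\vec Z.(U\to T_i)
  \qquad\text{and}\qquad
  \Gamma\vdash\lambda z.x:\sum_j\beta_j\cdot U[\vec A_j/\vec Z].
\]
The first forces $e(U)=\{\mathcal X,\mathcal Y\}$, with neither variable in
$\vec Z$. The type in the second then has $e=\{\mathcal X,\mathcal Y\}$ rather
than $\{\mathcal X\}$, a contradiction.\qed

\end{document}
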